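\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\FAttr}{FAttr}
\DeclareMathOperator{\pt}{pt}
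\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\SL}{SL}

\title[A direct proof of wall-crossing]{A direct proof of the wall-crossing theorem for $K$-theory stable bases of the Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su, Zhao and Zhong showed that the affine Hecke algebra relates the $K$-theory stable bases of the Springer resolution attached to different alcoves. We prove their theorem directly from the definition of a stable basis. After a twist by a line bundle, all the degree conditions involve a single polytope, and a Demazure--Lusztig operator respects them because a segment can be cancelled from a Minkowski sum. The argument works for all chambers at once. It also gives the existence of the stable bases and all the wall-crossing matrices.
\end{abstract}

\maketitle

\section{Introduction}

Stable bases of symplectic resolutions were introduced by Maulik and Okounkov \cite{MO}. Their $K$-theoretic version \cite{O,OS} is characterized by three conditions: a support condition, a normalization, and a bound on Newton polytopes. The third condition depends on an alcove in the real Picard group, and it is natural to ask how the basis changes with the alcove.

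For the Springer resolution $T^*\calB$, the bases of the fundamental alcove and its negative were computed in \cite{SZZ20}. Su, Zhao and Zhong then treated all alcoves in \cite{SZZ21}, and showed that the change of alcove is given by the affine Hecke algebra. Their proof starts from the general shape of a wall-crossing matrix \cite[Theorem 1]{OS}. It finds the entries for a simple wall by a rigidity computation, which uses the duality of stable bases and a case analysis in the Bruhat order. It reaches the other walls by changing the chamber, and finally combines these formulas with the main result of \cite{SZZ20}.

A second proof is due to Koncki and Weber. In \cite{KW22} they define twisted motivic Chern classes by means of resolutions of singularities, and prove that for Schubert cells these classes satisfy the conditions for a stable basis. This extends the comparison of \cite{AMSS,FRW} to all alcoves. In \cite{KW23} they compute these classes recursively on Bott--Samelson varieties, and deduce the wall-crossing formulas.

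The purpose of this paper is to give a proof which needs neither of these approaches, and which assumes no theorem about stable bases. Fix a chamber $\fC$. For an alcove $\na$ and an element $w$ of the Weyl group $W$, put
\[
S^\na_w=\calL_{-\rho}\otimes\stab^{\fC,T\calB,\na}_w .
\]
For an element $b$ of the affine braid group, let $[b]$ be the operator by which $b$ acts on $K_T(T^*\calB)$ through the affine Hecke algebra. The conventions are recalled in \S\ref{sec:recoll} and \S\ref{sec:braid}. The result to be proved is the following.

\begin{thm}[{\cite[Theorems 1.1, 5.4 and 8.1]{SZZ21}}]\label{thm:main}
Let $\na_1$ and $\na_2=x\na_1+\mu$ be two alcoves, with $x\in W$ and $\mu$ in the root lattice. Let $b_{\na_2,\na_1}$ be the braid given by a positive path from $\na_1$ to $\na_2$. Then, for all $w\in W$,
\[
[b_{\na_2,\na_1}^{-1}]\,S^{\na_1}_w=e^{wx^{-1}\mu}\,S^{\na_2}_{wx^{-1}} .
\]
In particular, if $\na_1$ and $\na_2$ are adjacent and separated by $H_{\al^\vee,n}$, then this operator sends $S^{\na_1}_w$ to $e^{-nw\al}S^{\na_2}_{ws_\al}$.
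\end{thm}

The form of this theorem given in \cite[Theorem 5.4]{SZZ21} is Theorem \ref{thm:hecke} below. The wall-crossing matrices are obtained in Theorem \ref{thm:matrix}.

Everything follows from one identity (Theorem \ref{thm:key}). If $\al$ is simple and $0<(\la,\al^\vee)<1$ on $\na$, then the normalized Demazure--Lusztig operator $\tau_\al$ satisfies
\[
\tau_\al S^\na_w=S^{s_\al\na}_{ws_\al}.
\]
We prove it by checking the three defining conditions for the left hand side, and each check takes a few lines. The point is to move the alcove together with the label. The degree condition for $S^\na_w$ involves $w$ only through the vector $w\la$, $\la\in\na$, and this vector does not change when $(w,\la)$ is replaced by $(ws_\al,s_\al\la)$.

The identity itself is not new. A case of it is \cite[Corollary 5.6]{SZZ21}. Up to normalization, its general form and the twisted operators occurring in it are due to Koncki and Weber \cite{KW23}, who also had the idea of deriving the wall-crossing matrices from such recursions. In type $A$, the defining conditions were checked on explicit weight functions in \cite{RTV}. What we add is the direct proof of the identity, which replaces both the rigidity computation of \cite{SZZ21} and the theory of twisted motivic Chern classes.

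\subsection*{Organization of the paper}
In \S\ref{sec:recoll} we fix notations and compute the Demazure--Lusztig operators at the fixed points. In \S\ref{sec:general} we restate the definition of the stable bases. The key identity is proved in \S\ref{sec:reflect}. In \S\ref{sec:wall} we deduce Theorem \ref{thm:main} and the wall-crossing matrices. The Appendix works out the case of $\SL(2,\bbC)$.

\section{Recollection of stable bases and Demazure--Lusztig operators}\label{sec:recoll}

\subsection{Notations}
We keep the conventions of \cite{SZZ21}. Let $G$ be a simply connected semisimple complex group, and let $A\subset B$ be a maximal torus and a Borel subgroup. The roots of $B$ are the positive ones, and $\rho$ is half their sum. Let $\Lambda\supset Q$ be the weight and root lattices. The \emph{alcoves} are the connected components of the complement in $\fh^*_\bbR=\Lambda\otimes\bbR$ of the hyperplanes
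\[
H_{\al^\vee,n}=\{\la\mid(\la,\al^\vee)=n\},\qquad \al>0,\ n\in\bbZ .
\]
The alcove $\na_+$ is given by $0<(\la,\al^\vee)<1$ for all $\al>0$, and $\na_-=-\na_+$.

Let $\calB=G/B$. We view $T^*\calB$ as the variety of pairs $(\fb,\xi)$, where $\fb$ is a Borel subalgebra and $\xi$ lies in its nilradical. The torus $T=A\times\bbC^*$ acts on $T^*\calB$, and $K_T(\pt)=\bbZ[q^{\pm1/2}][\Lambda]$. We write
\[
\kappa=q^{1/2}-q^{-1/2}.
\]
The fixed points are the points $vB$, $v\in W$. At $v$, the weights of $T\calB$ are $e^{-v\be}$ and those of the cotangent fiber are $q^{-1}e^{v\be}$, where $\be>0$. For $\mu\in\Lambda$ the line bundle $\calL_\mu$ satisfies $\calL_\mu|_v=e^{v\mu}$, and we use the same symbol for the operator of tensoring with it. A class $F\in K_T(T^*\calB)$ is determined by its restrictions $F|_v$ \cite[Chapters 5 and 6]{CG}. We say that $F$ is \emph{supported} on a closed invariant subset if it comes from the $K$-group of equivariant coherent sheaves on that subset.

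For $f=\sum f_\mu e^\mu$ with $f_\mu\in\bbZ[q^{\pm1/2}]$, the \emph{Newton polytope} $\deg_Af$ is the convex hull of $\{\mu\mid f_\mu\ne0\}$. It is empty if $f=0$. For polytopes $K,L$ and a nonempty polytope $I$, we have
\begin{equation}\label{eq:newton}
\deg_A(fg)=\deg_Af+\deg_Ag,\qquad\qquad K+I\subset L+I\ \Longrightarrow\ K\subset L .
\end{equation}
Both facts are seen by comparing the maxima of a generic linear function.

\subsection{Definition of stable bases}
Fix a Weyl chamber $\fC$, and write $\ga>_\fC0$ if the root $\ga$ is positive on $\fC$. These roots define a Borel subgroup $B_\fC$, whose Lie algebra has nilradical $\fn_\fC$. The attracting set $\Attr(w)$ of the fixed point $w$ is the conormal bundle of the Schubert cell $C_w=B_\fC wB/B$. It is an affine space with a linear $T$-action. Write $v\preceq w$ if $C_v\subset\overline{C_w}$. The full attracting set is the closed subset
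\begin{equation}\label{eq:fattr}
\FAttr(w)=\bigcup_{v\preceq w}\Attr(v)=\{(\fb,\xi)\in T^*\calB\mid\fb\in\overline{C_w},\ \xi\in\fn_\fC\}.
\end{equation}

Let $\fC_\pm$ be the dominant and antidominant chambers. If $\fC=u\fC_+$, then $v\preceq w$ means $u^{-1}v\le u^{-1}w$ in the Bruhat order. Hence $u$ is the least element, and every other $w$ has a simple reflection $s$ with $ws\prec w$. For any root $\al>0$,
\begin{equation}\label{eq:order}
w\prec ws_\al\iff w\al>_\fC0 .
\end{equation}

Let the polarization $T^{1/2}$ be $T\calB$ or $T^*\calB$. Let $T^{1/2}_{w,+}$ be the set of weights of $T^{1/2}|_w$ which are positive on $\fC$. Let $N_{w,-}$ be the set of weights of $T_w(T^*\calB)$ which are negative on $\fC$. These are the normal weights of $\Attr(w)$.

\begin{defn}[\cite{O,OS}, {\cite[Definition 2.1]{SZZ21}}]\label{def:stab}
The \emph{stable basis} of an alcove $\na$ consists of the classes $\stab_w=\stab_w^{\fC,T^{1/2},\na}\in K_T(T^*\calB)$, $w\in W$, with the following properties.
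\begin{itemize}
\item[(i)] The class $\stab_w$ is supported on $\FAttr(w)$.
\item[(ii)] $\stab_w|_w=\prod_{\chi\in T^{1/2}_{w,+}}(-q^{-1/2}\chi^{-1})\prod_{\chi\in N_{w,-}}(1-\chi^{-1})$.
\item[(iii)] $\deg_A(\stab_w|_v)\subset\deg_A(\stab_v|_v)+v\la-w\la$ for all $v\prec w$ and $\la\in\na$.
\end{itemize}
\end{defn}

In (ii) we have written out the square root of determinants that appears in the usual formulation. Existence and uniqueness are known, but we shall not assume them. They are proved in Lemma \ref{lem:unique} and Theorem \ref{thm:key}.

\subsection{The Demazure--Lusztig operators}
Let $\al$ be a simple root, let $s=s_\al$, and let $p:\calB\to\calP_\al$ be the corresponding $\mathbb P^1$-bundle. The conormal bundle of $\calB\times_{\calP_\al}\calB$ is the variety of triples $(\fb_1,\fb_2,\xi)$ such that $p(\fb_1)=p(\fb_2)$ and $\xi$ lies in the nilradical of this parabolic subalgebra. It has two projections $\pi_i(\fb_1,\fb_2,\xi)=(\fb_i,\xi)$ to $T^*\calB$. Put $E_\al=\pi_{1*}\pi_2^*=\pi_{2*}\pi_1^*$. In the left and right convolution actions of the affine Hecke algebra $\bbH$ \cite{KL,CG}, normalized as in \cite[\S2.3]{SZZ21}, the generator attached to $\al$ acts by
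\[
T_\al=-1-E_\al\calL_\al\qquad\text{and}\qquad T'_\al=-1-\calL_\al E_\al .
\]

Each $\pi_i$ is a $\mathbb P^1$-bundle over a smooth divisor, whose normal weight at $v$ is $q^{-1}e^{v\al}$. So, with $t=e^{v\al}$, the localization formula gives
\begin{equation}\label{eq:E}
(E_\al F)|_v=(1-qt^{-1})\Big(\frac{F|_v}{1-t}+\frac{F|_{vs}}{1-t^{-1}}\Big).
\end{equation}
Since $s\rho=\rho-\al$, both $\calL_\rho E_\al\calL_{\al-\rho}$ and $\calL_{\al-\rho}E_\al\calL_\rho$ send $F$ to the class with restrictions $\frac{t-q}{1-t}(F|_v-F|_{vs})$. We may therefore define
\begin{equation}\label{eq:tau}
\tau_\al=q^{-1/2}\calL_\rho T_\al\calL_{-\rho}=q^{-1/2}\calL_{-\rho}T'_\al\calL_\rho .
\end{equation}
Let $\varpi$ be the fundamental weight of $\al$. For $m\in\bbZ$ put $\tau_{\al,m}=\calL_{ms\varpi}\,\tau_\al\,\calL_{-m\varpi}$, so that $\tau_{\al,0}=\tau_\al$. These $K_T(\pt)$-linear operators are the twisted operators of \cite{KW23} in our normalization. By the computation just made,
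\begin{equation}\label{eq:loc}
(1-t)\,(\tau_{\al,m}F)|_v=\kappa\,t^{-m}F|_v+(q^{-1/2}t-q^{1/2})\,F|_{vs},\qquad t=e^{v\al}.
\end{equation}

\begin{lem}\label{lem:relations}
We have $\tau_{\al,m}-\tau_{\al,m-1}=\kappa\calL_{-m\al}$ and $\tau_{\al,m}^{-1}=\tau_{\al,-m-1}$.
\end{lem}

\begin{proof}
The first relation is immediate from \eqref{eq:loc}. For the second, put $a_m(t)=\kappa t^{-m}/(1-t)$ and $c(t)=(q^{-1/2}t-q^{1/2})/(1-t)$. In $(\tau_{\al,-m-1}\tau_{\al,m}F)|_v$, the coefficient of $F|_{vs}$ is $(a_{-m-1}(t)+a_m(t^{-1}))c(t)=0$. The coefficient of $F|_v$ is
\[
a_{-m-1}(t)a_m(t)+c(t)c(t^{-1})=\frac{\kappa^2t+1+t^2-(q+q^{-1})t}{(1-t)^2}=1.\qedhere
\]
\end{proof}

\section{General facts on stable bases}\label{sec:general}

\subsection{A common polytope}
For a root $\ga$ and $w\in W$, define
\[
\phi(\ga)=\begin{cases}e^{-\ga/2}-e^{\ga/2},&\text{if }\ga>_\fC0;\\ q^{1/2}e^{-\ga/2}-q^{-1/2}e^{\ga/2},&\text{if }\ga<_\fC0,\end{cases}
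\qquad\quad d_w=\prod_{\be>0}\phi(w\be).
\]
The right hand side of Definition \ref{def:stab}(ii) equals $e^{w\rho}d_w$ for the polarization $T\calB$, and $(-q^{1/2})^{\dim\calB}e^{-w\rho}d_w$ for $T^*\calB$. The Newton polytope of $d_w$ is
\[
\Pi=\sum_{\be>0}[-\be/2,\be/2],
\]
which does not depend on $w$. Consequently, conditions (i)--(iii) for $\stab_w^{\fC,T\calB,\na}$ are equivalent to the following conditions on $F=S_w^\na=\calL_{-\rho}\otimes\stab_w^{\fC,T\calB,\na}$.
\begin{itemize}
\item[(S1)] $F$ is supported on $\FAttr(w)$.
\item[(S2)] $F|_w=d_w$.
\item[(S3)] $\deg_A(F|_v)\subset\Pi+v\la-w\la$ for all $v\in W$ and $\la\in\na$.
\end{itemize}
Indeed, (S3) follows from (S2) when $v=w$, and from (S1) when $v\not\preceq w$. We call a class satisfying (S1)--(S3) \emph{stable for $(\na,w)$}.

The next lemma and its proof are standard, see \cite[\S9.2]{O}.

\begin{lem}\label{lem:unique}
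At most one class is stable for $(\na,w)$.
\end{lem}

\begin{proof}
Let $F$ be the difference of two such classes. It satisfies (S1) and (S3), and $F|_w=0$. As $\FAttr(w)$ is paved by the affine spaces $\Attr(v)$, we can write $F=\sum_{v\preceq w}c_v[\calO_{\overline{\Attr(v)}}]$ with $c_v\in K_T(\pt)$ \cite[\S5.5]{CG}. Suppose $F\neq0$, and take $v$ maximal with $c_v\ne0$. Then $F|_v=c_v\prod_{\chi\in N_{v,-}}(1-\chi^{-1})=c\,d_v$ for some nonzero $c\in K_T(\pt)$, and in particular $v\neq w$. By (S3) and \eqref{eq:newton}, $\deg_Ac=\{v\la-w\la\}$ for every $\la\in\na$. This is impossible, because $v\la-w\la$ is not constant on the open set $\na$.
\end{proof}

\subsection{Polarizations and translations}
Conditions (i)--(iii) for the polarization $T^*\calB$ also say that a twist of $\stab_w$ is stable for $(\na,w)$. This gives
\begin{equation}\label{eq:pol}
\calL_\rho\otimes\stab_w^{\fC,T^*\calB,\na}=(-q^{1/2})^{\dim\calB}S^\na_w .
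\end{equation}
If $F$ is stable for $(\na,w)$ and $\mu\in\Lambda$, then $e^{-w\mu}\calL_\mu F$ is visibly stable for $(\na+\mu,w)$. Hence
\begin{equation}\label{eq:shift}
\calL_\mu S^\na_w=e^{w\mu}S_w^{\na+\mu}.
\end{equation}

\section{Reflecting the alcove}\label{sec:reflect}

This section contains the main step of the paper.

\begin{thm}\label{thm:key}
The classes $S^\na_w$ exist. If $\al$ is a simple root and $m<(\la,\al^\vee)<m+1$ for $\la\in\na$, then for every $w\in W$,
\[
\tau_{\al,m}\,S^\na_w=S^{s_\al\na}_{ws_\al}.
\]
\end{thm}

\begin{proof}
Write $s=s_\al$. Suppose first that $w\prec ws$, and let $F$ be stable for $(\na,w)$. We claim that $F'=\tau_{\al,m}F$ is stable for $(s\na,ws)$.

\emph{Support.} The correspondence defining $E_\al$ keeps $\xi$ fixed and moves $\fb$ inside a fiber of $p$. Since $p^{-1}p(\overline{C_w})=\overline{C_{ws}}$, it carries $\FAttr(w)$ into $\FAttr(ws)$ by \eqref{eq:fattr}. Tensoring with a line bundle preserves supports. So $F'$ is supported on $\FAttr(ws)$.

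\emph{Normalization.} We have $F|_{ws}=0$, and $w\al>_\fC0$ by \eqref{eq:order}. So \eqref{eq:loc} at $v=ws$ gives
\[
F'|_{ws}=\frac{q^{-1/2}e^{-w\al}-q^{1/2}}{1-e^{-w\al}}\,d_w=\frac{\phi(-w\al)}{\phi(w\al)}\,d_w=d_{ws}.
\]
The last equality holds because $s$ permutes the positive roots other than $\al$.

\emph{Degree.} Fix $v\in W$ and $\la\in\na$. Put $\ga=v\al$ and $L=\Pi+vs\la-w\la$. Since $v\la=vs\la+(\la,\al^\vee)\ga$, condition (S3) for $F$ gives
\[
\deg_A(F|_{vs})\subset L,\qquad\deg_A(e^{-m\ga}F|_v)\subset L+\big((\la,\al^\vee)-m\big)\ga .
\]
As $0<(\la,\al^\vee)-m<1$, both terms on the right of \eqref{eq:loc} have their Newton polytopes in the convex set $L+[0,\ga]$. The left hand side has Newton polytope $\deg_A(F'|_v)+[0,\ga]$. Cancelling the segment by \eqref{eq:newton}, we get
\[
\deg_A(F'|_v)\subset L=\Pi+v(s\la)-(ws)(s\la).
\]
This is (S3) for $(s\na,ws)$, and the claim is proved.

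For the least element $u$ of $(W,\preceq)$, the class
\begin{equation}\label{eq:min}
S^\na_u=e^{-u\rho}[\calO_{T^*_u\calB}]
\end{equation}
is stable for $(\na,u)$, whatever $\na$ is. By induction on $w$, the claim now produces $S_w^\na$ for all $w$ and $\na$. By Lemma \ref{lem:unique}, it also proves the identity when $w\prec ws$.

Finally, suppose $ws\prec w$. On $s\na$ we have $-m-1<(\la,\al^\vee)<-m$. The case already proved gives $\tau_{\al,-m-1}S^{s\na}_{ws}=S^\na_w$, and we conclude by Lemma \ref{lem:relations}.
\end{proof}

\section{Wall-crossings and the affine braid group action}\label{sec:wall}

\subsection{The Hecke algebra formulas}
For a reduced decomposition $x=s_{\al_1}\cdots s_{\al_k}$, write $T_x=T_{\al_1}\cdots T_{\al_k}$ and $T'_{x^{-1}}=T'_{\al_k}\cdots T'_{\al_1}$, where operators are composed from right to left.

\begin{thm}\label{thm:hecke}
For every chamber $\fC$ and all $x,y\in W$, we have
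\begin{equation}\label{eq:hecke}
S_y^{x\na_\pm}=\tau_{\al_1}^{\pm1}\cdots\tau_{\al_k}^{\pm1}\,S^{\na_\pm}_{yx}.
\end{equation}
Equivalently,
\begin{align*}
\stab_y^{\fC,T^*\calB,x\na_+}&=q^{-\ell(x)/2}\,T_x\big(\stab_{yx}^{\fC,T^*\calB,\na_+}\big),\\
\stab_y^{\fC,T\calB,x\na_-}&=q^{\ell(x)/2}\,(T'_{x^{-1}})^{-1}\big(\stab_{yx}^{\fC,T\calB,\na_-}\big).
\end{align*}
\end{thm}

The two formulas of \cite[Theorem 5.4]{SZZ21} are the cases $\fC=\fC_-$ and $\fC=\fC_+$, respectively.

\begin{proof}
Let $\al=\al_1$ and $x=s_\al x'$. The root $x'^{-1}\al$ is positive, so $(\la,\al^\vee)$ lies in $(0,1)$ on $x'\na_+$ and in $(-1,0)$ on $x'\na_-$. Since $\tau_{\al,0}=\tau_\al$ and $\tau_{\al,-1}=\tau_\al^{-1}$, Theorem \ref{thm:key} gives $S_y^{x\na_\pm}=\tau_\al^{\pm1}S_{ys_\al}^{x'\na_\pm}$. Now \eqref{eq:hecke} follows by induction on $\ell(x)$. The other two formulas are \eqref{eq:hecke} rewritten with \eqref{eq:tau} and \eqref{eq:pol}.
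\end{proof}

\subsection{The affine braid group}\label{sec:braid}
We recall the conventions of \cite[\S8.2]{SZZ21}, which rest on \cite[Lemma 1.8.1]{BM}. Let $\fh^*_{\bbC,reg}$ be the complement of the complexified hyperplanes $H_{\al^\vee,n}$. The extended affine braid group $B'_{\aff}$ is the (orbifold) fundamental group of $\fh^*_{\bbC,reg}/(W\ltimes\Lambda)$, with base point in $\na_-$. A path between two alcoves is \emph{positive} if its imaginary part is strictly dominant away from the end points. Such a path is determined up to homotopy by its end points.

The positive paths from $\na_-$ to $x\na_-$ and to $\na_-+\mu$ give the standard elements $\tilde x=\tilde s_{\al_1}\cdots\tilde s_{\al_k}$ and $\theta_\mu$ of $B'_{\aff}$. Every alcove is uniquely of the form $\na=x\na_-+\mu$ with $x\in W$ and $\mu\in Q$. The positive path from $\na_-$ to $\na$, and the positive path from $\na_1$ to $\na_2$ carried back to the base point along a positive path, give the elements
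\[
b_\na=\theta_\mu\tilde x\qquad\text{and}\qquad b_{\na_2,\na_1}=b_{\na_2}b_{\na_1}^{-1}.
\]
The group $B'_{\aff}$ acts on $K_T(T^*\calB)$ on the right, through $\bbH$, by
\[
[\tilde s_\al]=\tau_\al,\qquad[\theta_\mu]=\calL_{-\mu},\qquad[bb']=[b'][b].
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\na_i=x_i\na_-+\mu_i$. If $x_i=s_{\al_1}\cdots s_{\al_k}$ is reduced, then $[b_{\na_i}^{-1}]=\calL_{\mu_i}\tau_{\al_1}^{-1}\cdots\tau_{\al_k}^{-1}$. So \eqref{eq:hecke} and \eqref{eq:shift} give
\[
[b_{\na_i}^{-1}]\,S^{\na_-}_{wx_i}=e^{w\mu_i}S_w^{\na_i}\qquad\text{for all }w\in W.
\]
We have $x=x_2x_1^{-1}$ and $\mu=\mu_2-x\mu_1$. Therefore $[b_{\na_2,\na_1}^{-1}]=[b_{\na_2}^{-1}][b_{\na_1}^{-1}]^{-1}$ sends $S_w^{\na_1}$ to
\[
e^{-w\mu_1}[b_{\na_2}^{-1}]\,S^{\na_-}_{wx_1}=e^{wx^{-1}\mu_2-w\mu_1}S^{\na_2}_{wx^{-1}}=e^{wx^{-1}\mu}S^{\na_2}_{wx^{-1}}.
\]
If the alcoves are adjacent and separated by $H_{\al^\vee,n}$, then $\na_2=s_\al\na_1+n\al$, and the scalar is $e^{-nw\al}$.
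\end{proof}

\begin{rem}
In the arXiv version of \cite[Theorem 8.1]{SZZ21} the exponent is printed with the opposite sign. The sign above is forced by \eqref{eq:shift}: for $\na_1=\na_-$ and $\na_2=\na_-+\mu$, the operator is $\calL_\mu$.
\end{rem}

\subsection{Wall-crossing matrices}
The formulas which served as the input for Theorem \ref{thm:hecke} in \cite{SZZ21} also follow from Theorem \ref{thm:key}.

\begin{thm}[{\cite[Theorem 5.1 and Corollary 5.3]{SZZ21}}]\label{thm:matrix}
Let $\al$ be any positive root. Let $\na_1,\na_2$ be adjacent alcoves with $(\la_1,\al^\vee)<n<(\la_2,\al^\vee)$ for $\la_i\in\na_i$, where $n\in\bbZ$. Then
\[
S_w^{\na_1}-S_w^{\na_2}=\begin{cases}\kappa\,e^{-nw\al}S^{\na_2}_{ws_\al},&\text{if }ws_\al\prec w;\\0,&\text{if }ws_\al\succ w.\end{cases}
\]
The same formula holds for $\stab^{\fC,T\calB,\na_i}$ and for $\stab^{\fC,T^*\calB,\na_i}$.
\end{thm}

\begin{proof}
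The last assertion follows from the first and \eqref{eq:pol}. We prove the first by induction on $w$, for all pairs of adjacent alcoves at once. For the least element it holds by \eqref{eq:min}. Otherwise, choose a simple root $\be$ such that $w'=ws\prec w$, where $s=s_\be$.

Suppose $\be\ne\al$. Then $s\al$ is a positive root different from $\be$, and the alcoves $s\na_1,s\na_2$ satisfy the hypothesis for $(s\al,n)$. They lie in a common strip $m<(\la,\be^\vee)<m+1$. Apply $\tau_{\be,m}$ to the formula for $w'$ and these two alcoves. We have $w'(s\al)=w\al$ and $w's_{s\al}s=ws_\al$. So by Theorem \ref{thm:key} and \eqref{eq:order}, the result is the formula for $w$.

Suppose $\be=\al$. The alcoves $s\na_1$ and $s\na_2$ are adjacent and separated by $H_{\al^\vee,-n}$, and $w'\prec w's$. By induction, $S_{w'}^{s\na_1}=S_{w'}^{s\na_2}$. The function $(\la,\al^\vee)$ takes values in $(-n,-n+1)$ on $s\na_1$ and in $(-n-1,-n)$ on $s\na_2$. Theorem \ref{thm:key}, Lemma \ref{lem:relations} and \eqref{eq:shift} now give
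\[
S_w^{\na_1}-S_w^{\na_2}=(\tau_{\al,-n}-\tau_{\al,-n-1})S_{w'}^{s\na_1}=\kappa\calL_{n\al}S_{w'}^{s\na_1}=\kappa\,e^{-nw\al}S_{w'}^{\na_2},
\]
because $s\na_1+n\al=\na_2$.
\end{proof}

\begin{rem}
Let $\fC=\fC_+$, let $\al$ be simple, and suppose $w<ws_\al$. Theorems \ref{thm:key} and \ref{thm:matrix} give
\begin{equation}\label{eq:fund}
S^{\na_-}_{ws_\al}=\tau_\al S_w^{s_\al\na_-}=\tau_\al S_w^{\na_-},
\end{equation}
which is the recursion of \cite[Theorem 4.5]{SZZ20}. The objects which categorify the stable basis are defined in \cite[\S6.3]{SZZ21} by four rules. In the Grothendieck group these rules become \eqref{eq:min}, \eqref{eq:fund}, \eqref{eq:hecke} and \eqref{eq:shift}, so we also recover \cite[Theorem 1.2(1)]{SZZ21}. The comparison of those objects with Verma modules in \cite[\S7]{SZZ21} is a separate statement, whose proof does not use the wall-crossing theorem. We do not revisit it.
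\end{rem}

\section{Appendix: The example of $\SL(2,\bbC)$}

Take the dominant chamber and the polarization $T\mathbb P^1$, and write $W=\{1,s\}$. Let $\na_m$ be the alcove $m<(\la,\al^\vee)<m+1$. By \eqref{eq:min}, $\stab_1|_1=1-e^\al$ and $\stab_1|_s=0$ for every alcove. Theorem \ref{thm:key} gives $S_s^{\na_m}=\tau_{\al,-m-1}S_1^{\na_{-m-1}}$, so by \eqref{eq:loc},
\[
\stab_s^{\na_m}|_1=\kappa\,e^{(m+1)\al},\qquad\stab_s^{\na_m}|_s=q^{1/2}-q^{-1/2}e^{-\al}.
\]
For $m=-1$ and $m=0$ these are the values in \cite[Example 3.6]{SZZ21}. Subtracting, we find $\stab_s^{\na_{n-1}}-\stab_s^{\na_n}=\kappa\,e^{n\al}\stab_1$, in agreement with Theorem \ref{thm:matrix}.

\begin{thebibliography}{SZZ21}

\bibitem[AMSS]{AMSS} P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann and C.~Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, arXiv:1902.10101.

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. (2) \textbf{178} (2013), 835--919.

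\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[FRW]{FRW} L.~M. Feh\'er, R.~Rim\'anyi and A.~Weber, \emph{Motivic Chern classes and $K$-theoretic stable envelopes}, Proc. Lond. Math. Soc. (3) \textbf{122} (2021), 153--189.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. \textbf{87} (1987), 153--215.

\bibitem[KW22]{KW22} J.~Koncki and A.~Weber, \emph{Twisted motivic Chern class and stable envelopes}, Adv. Math. \textbf{404} (2022), arXiv:2101.12515.

\bibitem[KW23]{KW23} J.~Koncki and A.~Weber, \emph{Hecke algebra action on twisted motivic Chern classes and $K$-theoretic stable envelopes}, arXiv:2301.12746.

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

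\bibitem[O]{O} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017, 251--380.

\bibitem[OS]{OS} A.~Okounkov and A.~Smirnov, \emph{Quantum difference equation for Nakajima varieties}, Invent. Math. \textbf{229} (2022), 1203--1299.

\bibitem[RTV]{RTV} R.~Rim\'anyi, V.~Tarasov and A.~Varchenko, \emph{Elliptic and $K$-theoretic stable envelopes and Newton polytopes}, Selecta Math. (N.S.) \textbf{25} (2019), arXiv:1705.09344.

\bibitem[SZZ20]{SZZ20} C.~Su, G.~Zhao and C.~Zhong, \emph{On the $K$-theory stable bases of the Springer resolution}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 663--711.

\bibitem[SZZ21]{SZZ21} C.~Su, G.~Zhao and C.~Zhong, \emph{Wall-crossings and a categorification of $K$-theory stable bases of the Springer resolution}, Compos. Math. \textbf{157} (2021), 2341--2376, arXiv:1904.03769.

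\end{thebibliography}

\end{document}
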